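\documentclass[oneside, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label=(\roman*), font=\normalfont}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\Rats}{\mathbb{Q}}
\newcommand{\Comps}{\mathbb{C}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Kth}{\mathrm{K}}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Dimension groups from finite spectra]{Dimension groups from finite spectra\\[2ex]\footnotesize The K-theory of algebraic regular algebras}
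\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E50, 16E20, 19K14, 46L35, 18M40}
\keywords{Regular ring, algebraic algebra, dimension group, R*-algebra}

\begin{abstract}
This article determines the ordered \(\Kth_0\)-groups of algebraic von Neumann regular algebras over uncountable fields. The recent negative answer to Kadison's problem on operator algebras with finite spectra shows that such algebras need not be locally finite dimensional. Their \(\Kth_0\)-groups are nevertheless always dimension groups. This settles the unperforation problem and the realisation problem for regular algebras of countable dimension over an uncountable field. The answer is opposite to the one over countable fields, where Goodearl found torsion. It also follows that a separable C*-algebra with a dense algebraic \(*\)-subalgebra has the Elliott invariant and the Cuntz semigroup of an AF algebra, and that it is AF if it is simple and classifiable. The proof trades \(n\) copies of a module for a cyclic algebra of degree \(n\), and then removes that algebra by taking Schur complements over skew Laurent series.
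\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finitely generated \(*\)-algebra of operators can be infinite dimensional even though all of its elements have finite spectrum. Whether this could happen was the fifteenth problem on Kadison's list of 1967~\cite{ge}. Yang, Hou and Fang~\cite{yhf} have recently shown that it can, with three projections as generators.

The algebras in question were named \textit{R*-algebras} by Mori. Building on work of Sz\H{u}cs and Tak\'acs, he showed~\cite[Theorem~2.1]{mori} that the following conditions on a \(*\)-algebra \(A\) of bounded operators on a complex Hilbert space are equivalent:
\begin{enumerate}
    \item every Hermitian element of \(A\) has finite spectrum;
    \item \(A\) is \textit{algebraic}, that is, each element is a root of a non-zero polynomial; and
    \item \(A\) is \textit{regular}, that is, for each \(x\) there is a \(y\) such that \(xyx = x\).
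\end{enumerate}
A positive answer to Kadison's problem would have made every R*-algebra a directed union of finite-dimensional C*-algebras~\cite[\S3]{mori}. Its norm closure would then be AF, and its \(\Kth_0\)-group would be a \textit{dimension group}: a directed, partially ordered abelian group that has Riesz interpolation and is \textit{unperforated}, in the sense that \(nx \geq 0\) with \(n \geq 1\) implies \(x \geq 0\). The counterexample removes the reason for both conclusions without deciding either of them.

The second conclusion belongs to an older story in ring theory. The open problems in Goodearl's book~\cite{goodearl} ask whether \(\Kth_0\) of a unit-regular ring is unperforated, and which ordered groups arise in this way. The latter question grew into the \textit{realisation problem}, which asks for the possible monoids \(\V(R)\) of finitely generated projective modules over regular rings \(R\) (see~\cite{ara-survey}). Goodearl~\cite{goodearl-torsion} answered the former negatively: over each countable field, there are simple unit-regular algebras with torsion in \(\Kth_0\). His construction needs the field to be countable. Over an uncountable field, a regular algebra of countable dimension is algebraic, and it is unit-regular by a theorem of Goodearl and Menal~\cite{goodearl-menal}. The remaining axiom of dimension groups, unperforation, has to my knowledge been undecided for these algebras. Thus both stories lead to the question that this article answers. Can \(\Kth_0\) of an algebraic regular algebra over an uncountable field be perforated?

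It cannot. Write \(nP\) for the direct sum of \(n\) copies of a module \(P\), and \(P \lesssim Q\) if \(P\) is isomorphic to a direct summand of \(Q\).

\begin{theorem*}
Let \(R\) be an algebraic algebra over an uncountable field, let \(P\) and \(Q\) be finitely generated projective \(R\)-modules, and let \(n \geq 1\).
\begin{enumerate}
    \item If \(nP \cong nQ\), then \(P \cong Q\).
    \item If \(R\) is regular and \(nP \lesssim nQ\), then \(P \lesssim Q\).
\end{enumerate}
\end{theorem*}

\noindent This is Theorem~\ref{t:main}. It yields a complete solution of the realisation problem in countable dimension (Theorem~\ref{t:realisation}).

\begin{theorem*}
Over an uncountable field, the monoids \(\V(R)\) of the regular algebras \(R\) of countable dimension are exactly the positive cones of the countable dimension groups with order unit.
\end{theorem*}

The method bears some resemblance to the theory of Di Meglio's \textit{pre-Hilbert \(*\)-categories}~\cite{dimeglio}. The idea there is to set aside norms and completeness, and to obtain results about operators from kernels, complements and Schur complements alone. Such arguments remain valid over rings of scalars that have neither limits nor square roots. For an R*-algebra, anisotropy of the involution provides the complements. Here we pass to scalars that do not even commute.

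There are two steps. A map \(nP \to nQ\) is a combination of \(n^2\) maps \(P \to Q\) whose coefficients are matrix units. In the first step, we replace the matrix units by generic elements of a cyclic algebra of degree \(n\), and so obtain a single map \(P \to Q\). Algebraicity ensures that it is still split monic. This device is borrowed from the \textit{regularity lemma} of Ivanyos, Qiao and Subrahmanyam~\cite{iqs} (see also~\cite{derksen-makam}), which concerns ranks of matrices over a field. In the second step, we expand the new map as a skew Laurent series. We repeatedly split off the invertible part of its leading coefficient and pass to the Schur complement. The pieces split off assemble into a split monomorphism over \(R\). Section~\ref{s:families} prepares for these steps, Section~\ref{s:division} carries them out, and Section~\ref{s:realisation} draws the ring-theoretic conclusions.

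Section~\ref{s:operators} returns to operators. There we show that isometries \(X^{\oplus n} \to Y^{\oplus n}\) give rise to isometries \(X \to Y\) in every complex-linear pre-Hilbert \(*\)-category whose Hermitian endomorphisms are algebraic (Theorem~\ref{t:isometries}). We also prove the following (Theorems~\ref{t:invariants} and~\ref{t:af}).

\begin{theorem*}
Let \(B\) be the norm closure of a unital R*-algebra, and suppose that \(B\) is separable. Then \(B\) has the Elliott invariant and the Cuntz semigroup of an AF algebra. If, moreover, \(B\) is simple, satisfies the UCT, and has locally finite nuclear dimension, then \(B\) is AF.
\end{theorem*}

Whether the closure of \emph{every} separable R*-algebra is AF is not decided here. The theorem says that K-theory, traces and the Cuntz semigroup cannot detect a counterexample. Also, the results about regular algebras say nothing about those that are not algebraic, and over \(\Comps\) these can have torsion (Remark~\ref{r:sharp}).

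\section{Understanding the problem}
\label{s:background}

This section fixes notation and collects known facts. All rings are associative and unital, and all modules are right modules. Throughout the article, \(K\) is an uncountable field. Given \(K\)-algebras \(R\) and \(C\), we write \(R_C\) for \(R \otimes_K C\).

\subsection{Projective objects}
An \textit{object} over a ring \(R\) is an idempotent square matrix \(p\) over \(R\). A \textit{morphism} \(f \colon p \to q\) is a matrix such that \(f = qfp\). The identity morphism of \(p\) is \(p\) itself, and is also written \(1\). Sending an \(m \times m\) object \(p\) to the module \(pR^m\) defines an equivalence with the category of finitely generated projective modules. We write \(p \oplus q\) for the block diagonal sum, and \(np\) for the sum of \(n\) copies of \(p\). We write \(p \lesssim q\) if there is a split monomorphism \(p \to q\), or equivalently, if \(q \cong p \oplus r\) for some object \(r\). The isomorphism classes of objects form a commutative monoid \(\V(R)\), whose group completion is \(\Kth_0(R)\).

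A ring homomorphism \(R \to S\) carries objects and morphisms over \(R\) to objects and morphisms over \(S\). We keep the same names for them, and use phrases such as ``\(p \lesssim q\) over \(S\)''.

\subsection{Regular rings}
Let \(R\) be regular. Then so are its matrix rings, and \(\V(R)\) has the Riesz refinement property~\cite[Theorems~1.7 and~2.8]{goodearl}. For each morphism \(f \colon p \to q\), there is a morphism \(g \colon q \to p\) such that \(fgf = f\) and \(gfg = g\). Let \(r = gf\), \(p_1 = p - gf\) and \(q_1 = q - fg\). Since \(f\) restricts to an isomorphism \(gf \to fg\), there are isomorphisms \(v \colon r \oplus p_1 \to p\) and \(u \colon q \to r \oplus q_1\) such that
\begin{equation}
\label{e:normal-form}
    ufv = \begin{bmatrix} 1 & 0 \\ 0 & 0 \end{bmatrix}.
\end{equation}

\subsection{Algebraic algebras}
The next two lemmas go back to Amitsur~\cite{amitsur}.

\begin{lemma}
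\label{l:amitsur}
Let \(R\) be an algebraic \(K\)-algebra.
\begin{enumerate}
    \item For each object \(p\) over \(R\), the \(K\)-algebra \(\End(p)\) is algebraic.
    \item For each field extension \(L\) of \(K\), the \(L\)-algebra \(R_L\) is algebraic.
\end{enumerate}
\end{lemma}

\begin{proof}
Matrix algebras over \(R\) are algebraic because \(K\) is uncountable~\cite[Theorem~9]{amitsur}, and \(\End(p)\) is a corner of one of them. This gives (i).

For (ii), let \(r_1, \dots, r_k \in R\), and let \(r(t) = t_1r_1 + \dots + t_kr_k\). For each \(d\), linear dependence of \(1, r(t), \dots, r(t)^d\) is expressed by the vanishing of finitely many minors, which are polynomials in \(t\) over \(K\). Every \(t \in K^k\) satisfies this condition for some \(d\). As \(K\) is uncountable, \(K^k\) is not a countable union of zero sets of non-zero polynomials. Hence, for some \(d\), all of the minors are the zero polynomial. The dependence then holds for all \(t \in L^k\).
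\end{proof}

\begin{lemma}
\label{l:small}
If \(R\) is a regular \(K\)-algebra and \(\dim_K R < |K|\), then \(R\) is algebraic.
\end{lemma}

\begin{proof}
Let \(x \in R\). The right annihilators of the elements \(x - \lambda\), for \(\lambda \in K\), are independent subspaces of \(R\), and so are the left annihilators. Hence \(x - \lambda\) has no non-zero annihilator on either side for \(|K|\) values of \(\lambda\). By regularity, these elements are invertible. Their inverses are linearly dependent. Clearing denominators in a dependence gives a non-zero polynomial with root \(x\).
\end{proof}

An algebraic algebra over an infinite field has stable range one~\cite{goodearl-menal} (see also~\cite{ara-pi}), and finitely generated projective modules over such a ring cancel from direct sums~\cite{evans}. We will use this in the following form.

\begin{lemma}
\label{l:cancel}
Over an algebraic \(K\)-algebra, \(p \oplus r \cong q \oplus r\) implies \(p \cong q\).
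\end{lemma}

\section{Rational families}
\label{s:families}

This section is about matrices over an algebraic algebra that depend rationally on some parameters. The theme is that such a family behaves like one of its members. In particular, adjoining indeterminates to the base field creates no new projective modules and preserves regularity.

\subsection{Invertibility}
Invertibility at one point implies generic invertibility.

\begin{lemma}
\label{l:generic}
Let \(R\) be an algebraic \(K\)-algebra, and let \(L\) be a field extension of \(K\). Let \(C\) be a finitely generated commutative \(L\)-algebra that is a domain, with field of fractions \(F\), and let \(c \colon C \to L\) be an \(L\)-algebra homomorphism. If \(z \in R_C\) and its image \(z(c) \in R_L\) is invertible, then \(z\) is invertible in \(R_F\).
\end{lemma}

\begin{proof}
Let \(\mathfrak{m}\) be the kernel of \(c\). After multiplying by \(z(c)^{-1}\), we may assume that \(z = 1 - w\) with \(w \in R \otimes \mathfrak{m}\). Suppose that \(zv = 0\) for some \(v \in R_F\). Clearing denominators, we may assume that \(v \in R_C\). Then \(v = w^kv \in R \otimes \mathfrak{m}^k\) for all \(k\). The coordinates of \(v\) with respect to a \(K\)-basis of \(R\) therefore lie in \(\bigcap_k \mathfrak{m}^k\), which is zero by Krull's intersection theorem. Hence left multiplication by \(z\) is injective on \(R_F\). It preserves the commutative subalgebra \(F[z]\), which is finite dimensional over \(F\) by Lemma~\ref{l:amitsur}. It is thus surjective on \(F[z]\), and so \(z\) is invertible.
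\end{proof}

\subsection{Idempotents}
Given idempotents \(e\) and \(e'\) in a ring, let
\begin{equation}
\label{e:intertwiner}
    u(e, e') = ee' + (1 - e)(1 - e').
\end{equation}
Then \(e\,u(e, e') = u(e, e')\,e'\) and \(u(e, e) = 1\).

\begin{proposition}
\label{p:constant}
Let \(R\) be an algebraic \(K\)-algebra, and let \(E = K(a_1, \dots, a_n)\) be a field of rational functions.
\begin{enumerate}
    \item Every object over \(R_E\) is isomorphic to an object over \(R\).
    \item Let \(p\) and \(q\) be objects over \(R\). If \(p \cong q\) over \(R_E\), then \(p \cong q\) over \(R\). The same is true with \(\lesssim\) in place of \(\cong\).
\end{enumerate}
\end{proposition}

\begin{proof}
Any finitely many matrices over \(R_E\) have their entries in \(R_C\), where \(C = K[a_1, \dots, a_n, g^{-1}]\) for some non-zero polynomial \(g\). As \(K\) is infinite, there is a \(K\)-algebra homomorphism \(c \colon C \to K\).

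For (ii), apply \(c\) to the matrices that witness the hypothesis. For (i), let \(e \in \Mat_m(R_C)\) be idempotent. The image of \(u(e, e(c))\) under \(c\) is \(1\). By Lemma~\ref{l:generic}, applied to the algebraic algebra \(\Mat_m(R)\), the matrix \(u(e, e(c))\) is invertible over \(R_E\). Hence \(e\) is conjugate to \(e(c)\).
\end{proof}

\begin{proposition}
\label{p:countable}
If \(R\) is an algebraic \(K\)-algebra of countable dimension, then \(\V(R)\) is countable.
\end{proposition}

\begin{proof}
Each \(\Mat_m(R)\) is a countable union of finite-dimensional subspaces \(U\). The idempotents in \(U\) form a Zariski-closed subset of \(U\), which is a finite union of irreducible subsets \(Z\). It suffices to show that the elements of each \(Z\) are conjugate.

The ring \(C\) of polynomial functions on \(Z\) is a domain. Let \(e \in \Mat_m(R)_C\) be the tautological idempotent, so that \(e(c) = c\) for each \(c \in Z\). By Lemma~\ref{l:generic}, for each \(c \in Z\) there is a non-zero \(g_c \in C\) such that \(u(e, c)\) is invertible in \(\Mat_m(R) \otimes C[g_c^{-1}]\). Hence \(c' \in Z\) is conjugate to \(c\) whenever \(g_c(c') \neq 0\). Given \(c_1, c_2 \in Z\), choose \(c' \in Z\) at which \(g_{c_1}g_{c_2}\) does not vanish. Then both \(c_1\) and \(c_2\) are conjugate to \(c'\).
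\end{proof}

\subsection{Regularity}
To find a generalised inverse of a family, we start from one at a single point. The obstruction to extending it is a Schur complement.

\begin{proposition}
\label{p:regular}
If \(R\) is an algebraic regular \(K\)-algebra and \(E = K(a_1, \dots, a_n)\), then \(R_E\) is regular.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:amitsur} and induction, it suffices to treat \(E = K(a)\). Let \(f \in R_E\). To show that \(f\) has a generalised inverse, we may clear denominators and assume that \(f \in R[a]\).

Fix \(\lambda \in K\), let \(f_0 = f(\lambda)\), and choose \(g \in R\) with \(f_0gf_0 = f_0\) and \(gf_0g = g\). The element \(z = 1 + g(f - f_0)\) is invertible in \(R_E\) by Lemma~\ref{l:generic}. Let
\[
    g_\lambda = z^{-1}g
    \qquad\text{and}\qquad
    h_\lambda = f - fg_\lambda f.
\]
The equation \(zg_\lambda = g\) says that \(g(f - f_0)g_\lambda = g - g_\lambda\). In particular \(g_\lambda \in gR_E\), so \(gf_0g_\lambda = g_\lambda\). Adding these two equations gives \(gfg_\lambda = g\), and hence
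\begin{equation}
\label{e:outer}
    g_\lambda f g_\lambda = g_\lambda.
\end{equation}

Let \(\nu \in K\) be a point at which \(z^{-1}\) has no pole. By \eqref{e:outer}, the element \(e = f(\nu)g_\lambda(\nu)\) is idempotent, and
\[
    eR \cong g_\lambda(\nu)R = z(\nu)^{-1}gR \cong gR \cong f(\lambda)R.
\]
Also \(eR \subseteq f(\nu)R\), so \(f(\nu)R = eR \oplus (1 - e)f(\nu)R\). Since \((1 - e)f(\nu) = h_\lambda(\nu)\), it follows that
\begin{equation}
\label{e:rank-jump}
    f(\nu)R \cong f(\lambda)R \oplus h_\lambda(\nu)R.
\end{equation}

Suppose that \(h_\lambda \neq 0\) for all \(\lambda \in K\). Then, for each \(\lambda\), there is a finite set \(\Sigma_\lambda \subseteq K\) such that \eqref{e:rank-jump} holds and \(h_\lambda(\nu) \neq 0\) for all \(\nu \notin \Sigma_\lambda\). Let \(\Lambda\) be a countably infinite subset of \(K\). Choose \(\nu \in K\) outside the countable set \(\bigcup_{\lambda \in \Lambda} \Sigma_\lambda\), and then choose \(\lambda \in \Lambda\) outside \(\Sigma_\nu\). Using \eqref{e:rank-jump} twice,
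\[
    f(\lambda)R \cong f(\lambda)R \oplus h_\lambda(\nu)R \oplus h_\nu(\lambda)R.
\]
These modules are finitely generated and projective because \(R\) is regular, so \(h_\lambda(\nu) = 0\) by Lemma~\ref{l:cancel}. This is a contradiction. Hence \(f = fg_\lambda f\) for some \(\lambda\).
\end{proof}

\section{Division by \texorpdfstring{\(n\)}{n}}
\label{s:division}

The goal of this section is the following theorem.

\begin{theorem}
\label{t:main}
Let \(p\) and \(q\) be objects over an algebraic \(K\)-algebra \(R\), and let \(n \geq 1\).
\begin{enumerate}
    \item If \(np \cong nq\), then \(p \cong q\).
    \item If \(R\) is regular and \(np \lesssim nq\), then \(p \lesssim q\).
\end{enumerate}
\end{theorem}

Fix \(R\) and \(n\) for the rest of the section. Let \(E = K(a_1, \dots, a_n)\), and let \(\sigma\) be the \(K\)-automorphism of \(E\) that permutes the indeterminates cyclically.

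\subsection{Trading copies for scalars}
Let \(\beta\) be another indeterminate, fixed by \(\sigma\). Then \(L = E(\beta)\) is a cyclic extension of degree \(n\) of the field \(F = E^\sigma(\beta)\). Let \(D\) be the \textit{cyclic algebra}
\[
    D = L \oplus Lb \oplus \dots \oplus Lb^{n - 1},
    \qquad\text{where}\qquad
    bx = \sigma(x)b \quad\text{and}\quad b^n = \beta
\]
for all \(x \in L\). It has centre \(F\) and dimension \(n^2\) over \(F\), and \(D \otimes_F L \cong \Mat_n(L)\) as \(L\)-algebras~\cite[\S2.5]{gille-szamuely}.

\begin{proposition}
\label{p:trade}
Let \(p\) and \(q\) be objects over \(R\). If \(np \lesssim nq\) over \(R\), then \(p \lesssim q\) over \(R_D\). The same is true with \(\cong\) in place of \(\lesssim\).
\end{proposition}

\begin{proof}
Let \(y \colon np \to nq\) and \(x \colon nq \to np\) satisfy \(xy = 1\). They are \(n \times n\) matrices of morphisms \(y_{ij} \colon p \to q\) and \(x_{ij} \colon q \to p\). Let \(d_1, \dots, d_{n^2}\) be an \(F\)-basis of \(D\), and let \(s = (s_{ijk})\) be a family of \(n^4\) central indeterminates. Define
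\[
    t_{ij}(s) = \sum_k s_{ijk}d_k,
    \qquad
    y(s) = \sum_{i, j} y_{ij} \otimes t_{ij}(s),
    \qquad
    x(s) = \sum_{i, j} x_{ij} \otimes t_{ij}(s).
\]
Let \(A\) be the \(F\)-algebra \(\End(p) \otimes_K D\), where \(\End(p)\) is taken over \(R\). Then \(z(s) = x(s)y(s)\) is an element of \(A \otimes_F F[s]\).

Extend scalars from \(F\) to \(L\), and identify
\[
    A \otimes_F L[s] \cong \Mat_n\bigl(\End(p)\bigr) \otimes_K L[s].
\]
The \(d_k\) become an \(L\)-basis of \(\Mat_n(L)\). Hence there is a point \(c \in L^{n^4}\) such that \(t_{ij}(c)\) is the \((i, j)\) matrix unit for all \(i\) and \(j\). At this point, \(z(c) = xy = 1\). The \(K\)-algebra \(\Mat_n(\End(p))\) is algebraic by Lemma~\ref{l:amitsur}. Therefore, by Lemma~\ref{l:generic}, the element \(z(s)\) is invertible in \(A \otimes_F L(s)\).

Applying an \(F(s)\)-linear retraction \(L(s) \to F(s)\) to the inverse shows that \(z(s)\) is already invertible in \(A \otimes_F F(s)\). The inverse has a denominator \(g \in F[s] \setminus \{0\}\). As \(F\) is infinite, there is a point \(c' \in F^{n^4}\) with \(g(c') \neq 0\). Then \(x(c')y(c')\) is invertible in \(A\), and so \(y(c') \colon p \to q\) is a split monomorphism over \(R_D\).

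If also \(yx = 1\), then the same argument applies to \(y(s)x(s)\). Choosing \(c'\) so that neither denominator vanishes makes \(y(c')\) an isomorphism.
\end{proof}

\subsection{Isomorphisms of Laurent series}
Let \(S = R_E\), and let \(\sigma\) act on \(S\) through \(E\), so that it fixes \(R\). Let
\[
    T = S[[b; \sigma]]
    \qquad\text{and}\qquad
    T' = S(\!(b; \sigma)\!)
\]
be the rings of skew power series and skew Laurent series, in which \(bs = \sigma(s)b\) for all \(s \in S\). The element \(b\) commutes with \(R\), and thus with every object over \(R\). Expanding elements of \(L\) as Laurent series in \(\beta = b^n\) embeds \(D\) into \(E(\!(b; \sigma)\!)\). This gives a ring homomorphism
\begin{equation}
\label{e:expand}
    R_D \to T'
\end{equation}
that is the identity on \(R\).

The next proof adapts the lattice argument familiar from the fundamental theorem of algebraic K-theory~\cite[Chapter~XII]{bass}.

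\begin{proposition}
\label{p:laurent-iso}
Let \(p\) and \(q\) be objects over \(R\). If \(p \cong q\) over \(T'\), then \(p \cong q\) over \(R\).
\end{proposition}

\begin{proof}
Let \(P_0\), \(P\) and \(P'\) be the modules that \(p\) defines over \(S\), \(T\) and \(T'\), respectively. Define \(Q_0\), \(Q\) and \(Q'\) similarly. The elements of \(P'\) are the Laurent series \(\sum_k b^kv_k\) with \(v_k \in P_0\), and the elements of \(P\) are the power series among them. As \(S\)-modules,
\[
    P/Pb^k \cong P_0^{\oplus k}
    \qquad\text{and}\qquad
    P'/P \cong \bigoplus_{k < 0} P_0,
\]
and similarly for \(Q\).

Let \(f \colon p \to q\) be an isomorphism over \(T'\). After multiplying \(f\) by a power of \(b\), we may assume that \(f(P) \subseteq Q\). The entries of \(f^{-1}\) have poles of bounded order, so \(Qb^k \subseteq f(P)\) for some \(k\). Hence \(N = Q/f(P)\) is finitely generated over \(S\). In the exact sequence of \(S\)-modules
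\[
    0 \to N \to Q'/f(P) \to Q'/Q \to 0,
\]
both \(Q'/Q\) and \(Q'/f(P) \cong P'/P\) are projective, so \(N\) is projective too. By Proposition~\ref{p:constant}, there is an object \(r\) over \(R\) and an isomorphism \(\psi \colon rS^l \to N\).

Right multiplication by \(b\) induces an additive bijection \(\varphi \colon N \to Qb/f(Pb)\) such that \(\varphi(vs) = \varphi(v)\sigma^{-1}(s)\) for all \(s \in S\). As \(\sigma\) fixes \(r\), it acts entrywise on \(rS^l\). The composite \(\varphi\psi\sigma\) is then an \(S\)-linear isomorphism \(rS^l \to Qb/f(Pb)\). The chains
\[
    f(Pb) \subseteq f(P) \subseteq Q
    \qquad\text{and}\qquad
    f(Pb) \subseteq Qb \subseteq Q
\]
have projective factors, so
\[
    P_0 \oplus rS^l \cong Q/f(Pb) \cong rS^l \oplus Q_0.
\]
Thus \(p \oplus r \cong q \oplus r\) over \(S\), and hence over \(R\) by Proposition~\ref{p:constant}. The result follows from Lemma~\ref{l:cancel}.
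\end{proof}

\subsection{Split monomorphisms of Laurent series}
When \(R\) is regular, we can treat split monomorphisms by elimination, one power of \(b\) at a time.

\begin{proposition}
\label{p:laurent-mono}
Suppose that \(R\) is regular, and let \(p\) and \(q\) be objects over \(R\). If \(p \lesssim q\) over \(T'\), then \(p \lesssim q\) over \(R\).
\end{proposition}

\begin{proof}
Multiply a split monomorphism on the right, and its retraction on the left, by large powers of \(b\). This gives morphisms \(f \colon p \to q\) and \(g \colon q \to p\) over \(T\) such that
\begin{equation}
\label{e:pole}
    gf = b^k p
\end{equation}
for some \(k \geq 0\). We show, by induction on \(k\) and for all objects \(p\) and \(q\) over \(R\), that the existence of such morphisms implies \(p \lesssim q\) over \(R\).

If \(k = 0\), then taking constant terms gives \(p \lesssim q\) over \(S\), and Proposition~\ref{p:constant} applies.

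Suppose that \(k \geq 1\). First observe that \(f\) may be composed with isomorphisms without changing \(k\). Indeed, let \(v \colon \tilde p \to p\) and \(u \colon q \to \tilde q\) be isomorphisms over \(T\), where \(\tilde p\) and \(\tilde q\) are objects over \(R\). Then \(w = b^kvb^{-k}\) is also an isomorphism \(\tilde p \to p\) over \(T\), and
\[
    (w^{-1}gu^{-1})(ufv) = w^{-1}b^kv = b^k \tilde p.
\]

The ring \(S\) is regular by Proposition~\ref{p:regular}. Hence the constant term of \(f\) can be brought to the form \eqref{e:normal-form} by isomorphisms \(r \oplus p_1 \to p\) and \(q \to r \oplus q_1\) over \(S\). By Proposition~\ref{p:constant}, we may choose \(r\), \(p_1\) and \(q_1\) to be objects over \(R\), and then
\begin{equation}
\label{e:pieces}
    p \cong r \oplus p_1
    \qquad\text{and}\qquad
    q \cong r \oplus q_1
    \qquad\text{over } R.
\end{equation}
By the observation, we may therefore assume that
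\[
    f = \begin{bmatrix} f_{11} & f_{12} \\ f_{21} & f_{22} \end{bmatrix} \colon r \oplus p_1 \to r \oplus q_1,
\]
where \(f_{11}\) has constant term \(1\) and the other entries have constant term \(0\). The morphism \(f_{11}\) is invertible over \(T\), its inverse being a geometric series. Now
\[
    \begin{bmatrix} f_{11}^{-1} & 0 \\ -f_{21}f_{11}^{-1} & 1 \end{bmatrix}
    \begin{bmatrix} f_{11} & f_{12} \\ f_{21} & f_{22} \end{bmatrix}
    \begin{bmatrix} 1 & -f_{11}^{-1}f_{12} \\ 0 & 1 \end{bmatrix}
    =
    \begin{bmatrix} 1 & 0 \\ 0 & h \end{bmatrix},
\]
where \(h = f_{22} - f_{21}f_{11}^{-1}f_{12}\) is the Schur complement. By the observation again, we may assume that \(f = 1 \oplus h\). The bottom right entry of \eqref{e:pole} then reads \(g_{22}h = b^kp_1\).

The constant term of \(h\) is zero, so \(hb^{-1} \colon p_1 \to q_1\) is a morphism over \(T\), and
\[
    g_{22}(hb^{-1}) = b^{k - 1}p_1.
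\]
By induction, \(p_1 \lesssim q_1\) over \(R\). Hence \(p \lesssim q\) over \(R\) by \eqref{e:pieces}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:trade} and the homomorphism \eqref{e:expand}, the hypotheses of (i) and (ii) give, respectively, \(p \cong q\) and \(p \lesssim q\) over \(T'\). Apply Propositions~\ref{p:laurent-iso} and~\ref{p:laurent-mono}.
\end{proof}

\section{The realisation problem}
\label{s:realisation}

We now translate Theorem~\ref{t:main} into statements about \(\Kth_0\), and check that the cardinality hypotheses are needed.

\begin{corollary}
\label{c:dimension}
If \(R\) is an algebraic \(K\)-algebra, then \(\Kth_0(R)\) is torsion free. If \(R\) is also regular, then \(\Kth_0(R)\) is a dimension group with positive cone \(\V(R)\).
\end{corollary}

\begin{proof}
By Lemma~\ref{l:cancel}, the monoid \(\V(R)\) embeds in \(\Kth_0(R)\). It generates this group, and \(p \oplus q \cong 0\) only if \(p \cong q \cong 0\), so it is the positive cone of a directed partial order. Let \(x = [q] - [p]\) and \(n \geq 1\). If \(nx = 0\), then \(np \cong nq\), and so \(x = 0\) by Theorem~\ref{t:main}.

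Suppose that \(R\) is regular. If \(nx \geq 0\), then \(np \lesssim nq\), and so \(x \geq 0\) by Theorem~\ref{t:main}. Riesz interpolation in \(\Kth_0(R)\) is equivalent to refinement in its positive cone, which holds for every regular ring.
\end{proof}

By Lemma~\ref{l:small}, the corollary applies to every regular \(K\)-algebra of dimension less than \(|K|\). Recall that a \(K\)-algebra is \textit{ultramatricial} if it is the union of an increasing sequence of finite products of matrix algebras over \(K\).

\begin{theorem}
\label{t:realisation}
The following statements about a commutative monoid \(M\) and an element \(u \in M\) are equivalent:
\begin{enumerate}
    \item \((M, u) \cong (\V(R), [1])\) for some regular \(K\)-algebra \(R\) of countable dimension,
    \item \(M\) is the positive cone of a countable dimension group with order unit \(u\),
    \item \((M, u) \cong (\V(R), [1])\) for some ultramatricial \(K\)-algebra \(R\).
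\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) follows from Lemma~\ref{l:small}, Proposition~\ref{p:countable} and Corollary~\ref{c:dimension}. That (ii) implies (iii) is the theorem of Effros, Handelman and Shen~\cite{ehs} combined with Elliott's construction~\cite{elliott} (see also~\cite[Chapter~15]{goodearl}). Finally, ultramatricial algebras are regular and have countable dimension.
\end{proof}

\begin{remark}
\label{r:sharp}
Let \(k\) be the field of algebraic numbers. By~\cite{goodearl-torsion}, there is a unit-regular \(k\)-algebra with torsion in \(\Kth_0\). Projective modules over it cancel, so it has objects \(p\) and \(q\) with \(np \cong nq\) and \(p \not\cong q\) for some \(n\). These properties are first order. By the L\"owenheim--Skolem theorem, some countable \(k\)-algebra \(R\) has them too. Hence Theorem~\ref{t:realisation} fails over \(k\).

A non-principal ultrapower of \(k\) over \(\Nats\) is an algebraically closed field of characteristic zero and cardinality \(2^{\aleph_0}\), and so is isomorphic to \(\Comps\). The corresponding ultrapower of \(R\) is thus a unit-regular complex algebra of dimension at most \(2^{\aleph_0}\) with torsion in \(\Kth_0\). Hence, over \(\Comps\), the bound \(\dim_K R < |K|\) cannot be weakened to \(\dim_K R \leq |K|\).
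\end{remark}

\section{Positivity and completions}
\label{s:operators}

In the presence of a suitable involution, regularity is automatic and split monomorphisms can be normalised to isometries. This section uses these facts to apply Theorem~\ref{t:main}, first to \(*\)-categories and then to C*-algebras. Involutions are conjugate linear throughout.

\subsection{Anisotropy}
A complex \(*\)-algebra is \textit{anisotropic} if \(x^*x = 0\) implies \(x = 0\). In such an algebra, a nilpotent Hermitian element is zero, because \(y^{2m} = 0\) implies \(y^m = 0\) when \(y^* = y\). For algebras of operators, the next lemma is part of~\cite[Theorem~2.1]{mori}.

\begin{lemma}
\label{l:anisotropy}
If \(A\) is an anisotropic complex \(*\)-algebra whose Hermitian elements are algebraic, then \(A\) is regular and algebraic.
\end{lemma}

\begin{proof}
Let \(x \in A\) and \(h = x^*x\). As \(h\) is Hermitian, it is a root of a non-zero real polynomial. Hence \(h^ke = 0\) for some \(k \geq 1\), where \(e = 1 - wh\) and \(w\) is a real polynomial in \(h\). The element \(he\) is Hermitian and nilpotent, so it is zero. Thus \((xe)^*xe = 0\), and so \(xe = 0\). This says that \(x = x(wx^*)x\).

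The same argument shows that the \(*\)-subalgebra generated by \(x\) is regular. It has countable dimension, so \(x\) is algebraic by Lemma~\ref{l:small}.
\end{proof}

Following~\cite{dimeglio}, a \textit{pre-Hilbert \(*\)-category} is a \(*\)-category with a zero object, orthonormal biproducts and isometric kernels, in which all diagonals are kernels. We need two facts about these categories. First, \(f^*f = 0\) implies \(f = 0\) for each morphism \(f\)~\cite[\S5.4]{dimeglio}. Second, if \(f\) is a split monomorphism, then \(f^*f\) is invertible~\cite[\S3.3]{dimeglio}.

\begin{theorem}
\label{t:isometries}
Let \(\C\) be a complex-linear pre-Hilbert \(*\)-category whose Hermitian endomorphisms are algebraic, and let \(n \geq 1\). If there is an isometry \(X^{\oplus n} \to Y^{\oplus n}\), then there is an isometry \(X \to Y\). The same is true of unitary morphisms.
\end{theorem}

\begin{proof}
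By Lemma~\ref{l:anisotropy}, the endomorphism algebra of \(X \oplus Y\) is regular and algebraic. Let \(p\) and \(q\) be the projections onto the two summands. Then \(np \lesssim nq\), so Theorem~\ref{t:main} yields a split monomorphism \(f \colon X \to Y\). In the unitary case, it yields an isomorphism.

The element \(h = f^*f\) is invertible and algebraic. The commutative \(*\)-algebra \(\Comps[h]\) has no non-zero nilpotents, since \(y^*y\) is nilpotent and Hermitian whenever \(y \in \Comps[h]\) is nilpotent. Hence \(h = \sum_i \lambda_ie_i\), where the \(e_i\) are the minimal idempotents of \(\Comps[h]\) and each \(\lambda_i\) is non-zero. The involution permutes the \(e_i\), and \(e_i^*e_i \neq 0\), so \(e_i\) is Hermitian and \(\lambda_i\) is real. If \(\lambda_i < 0\), then the non-zero morphism
\[
    v = \begin{bmatrix} fe_i \\ \sqrt{-\lambda_i}\,e_i \end{bmatrix} \colon X \to Y \oplus X
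\]
satisfies \(v^*v = 0\), which is impossible. Thus \(f\sum_i \lambda_i^{-1/2}e_i\) is an isometry, and it is unitary if \(f\) is invertible.
\end{proof}

\subsection{The invariants of the closure}
For the rest of the article, \(A\) is an R*-algebra that contains the identity operator, and \(B\) is its norm closure.\footnote{Adjoining the identity operator to an R*-algebra gives another R*-algebra, since the spectra are merely translated.} Lemma~\ref{l:anisotropy} applies to \(A\).

\begin{proposition}
\label{p:closure}
The C*-algebra \(B\) has real rank zero and stable rank one, and \(\Kth_1(B) = 0\). Also, \(\Kth_0(B)\) is a dimension group with positive cone \(\V(B) \cong \V(A)\).
\end{proposition}

\begin{proof}
Each \(\Mat_m(A)\) is algebraic by Lemma~\ref{l:amitsur}. Its elements therefore have finite spectrum, and every holomorphic function of one of them is a polynomial in it. The Hermitian elements of \(A\) are dense among those of \(B\), so \(B\) has real rank zero. Each element of \(A\) has arbitrarily small scalar translates that are invertible, so \(B\) has stable rank one. Each invertible matrix over \(B\) is homotopic to a nearby invertible matrix over \(A\), which has a logarithm, so \(\Kth_1(B) = 0\).

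As each \(\Mat_m(A)\) is dense in \(\Mat_m(B)\) and closed under holomorphic functional calculus, the map \(\V(A) \to \V(B)\) is an isomorphism~\cite[\S5.1]{blackadar}. Now apply Corollary~\ref{c:dimension}.
\end{proof}

\begin{remark}
Let \(p\) and \(q\) be inequivalent projections in any unital C*-algebra, and suppose that a partial isometry \(v\) implements an equivalence between \(p \oplus p\) and \(q \oplus q\). By Theorem~\ref{t:main} and Lemma~\ref{l:anisotropy}, some Hermitian \(*\)-polynomial in \(p\), \(q\) and the four entries of \(v\) has infinite spectrum.
\end{remark}

The traces on \(B\) are also as they would be for an AF algebra. No exactness assumption is needed for this.

\begin{proposition}
\label{p:traces}
Every state on \(\Kth_0(B)\) is induced by a unique tracial state on \(B\).
\end{proposition}

\begin{proof}
Uniqueness holds because the projections span a dense subspace. By~\cite{blackadar-rordam}, each state \(s\) on \(\Kth_0(B)\) is induced by a normalised \(2\)-quasitrace \(\tau\). This is linear on commutative C*-subalgebras, and it is norm continuous~\cite[\S II.2]{blackadar-handelman}. It therefore suffices to show that \(\tau(x + y) = \tau(x) + \tau(y)\) for all Hermitian \(x, y \in A\).

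By Lemma~\ref{l:amitsur}, the element \(x + ty\) of \(A_{\Comps(t)}\) is algebraic. Hence there is a non-zero \(m \in \Comps[t, z]\) such that \(m(t, x + ty) = 0\) for all \(t \in \Comps\). Let \(m_1, \dots, m_k\) be the distinct irreducible factors of \(m\) that involve \(z\). There is a finite set \(\Sigma \subseteq \Comps\) such that, for all \(t \notin \Sigma\), the polynomial \((m_1 \cdots m_k)(t, \cdot\,)\) has full degree and simple roots, and these roots include the spectrum of \(x + ty\).

Each curve
\[
    Z_j = \{(t, \lambda) \mid t \notin \Sigma \text{ and } m_j(t, \lambda) = 0\}
\]
is irreducible, and so is connected. The Riesz idempotent of \(x + ty\) at \(\lambda\), which may be zero, depends continuously on \((t, \lambda) \in Z_j\). Its class \(c_j \in \V(B)\) thus depends only on \(j\). Let \(\rho_j(t)\) be the sum of the roots of \(m_j(t, \cdot\,)\), which is a rational function of \(t\). For all real \(t \notin \Sigma\), the spectral decomposition of \(x + ty\) gives
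\[
    \tau(x + ty) = \sum_{j = 1}^k s(c_j)\rho_j(t).
\]
If \(c_j \neq 0\), then, for every complex \(t \notin \Sigma\), all roots of \(m_j(t, \cdot\,)\) lie in the spectrum of \(x + ty\). In that case \(|\rho_j(t)|\) is bounded by a constant multiple of \(1 + |t|\), so \(\rho_j\) is a polynomial of degree at most one. By continuity, there is thus a constant \(\gamma\) such that \(\tau(x + ty) = \tau(x) + \gamma t\) for all real \(t\). Dividing by \(t\) and letting \(t \to \infty\) gives \(\gamma = \tau(y)\). Now set \(t = 1\).
\end{proof}

The \textit{Elliott invariant} of a unital C*-algebra consists of its ordered \(\Kth_0\)-group with the class of the unit, its \(\Kth_1\)-group, its simplex of tracial states, and the pairing between the traces and \(\Kth_0\).

\begin{theorem}
\label{t:invariants}
If \(B\) is separable, then there is a unital AF algebra \(B_0\) with the same Elliott invariant and the same Cuntz semigroup as \(B\).
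\end{theorem}

\begin{proof}
The dimension group \(\Kth_0(B)\) is countable, so~\cite{ehs, elliott} there is a unital AF algebra \(B_0\) such that \((\V(B_0), [1]) \cong (\V(B), [1])\). As \(B_0\) is itself the closure of an R*-algebra, Propositions~\ref{p:closure} and~\ref{p:traces} apply to both algebras. Their Elliott invariants are therefore isomorphic. For a separable unital C*-algebra of real rank zero and stable rank one, the Cuntz semigroup, whether stabilised or not, is determined by \((\V, [1])\)~\cite{perera, abp}.
\end{proof}

\subsection{Simple closures}
We finish by combining Theorem~\ref{t:invariants} with two published results. Write \(\mathcal{Z}\) for the Jiang--Su algebra. A C*-algebra is \textit{pure} if its Cuntz semigroup is almost unperforated and almost divisible. Simple unital infinite-dimensional AF algebras are \(\mathcal{Z}\)-stable and pure.
\begin{itemize}
    \item By a theorem of Winter~\cite{winter}, a separable, simple, unital, infinite-dimensional, pure C*-algebra of locally finite nuclear dimension is \(\mathcal{Z}\)-stable.
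    \item By the classification theorem (see~\cite{cgstw} and the history given there), two separable, simple, unital, nuclear, \(\mathcal{Z}\)-stable C*-algebras that satisfy the universal coefficient theorem (UCT) are isomorphic if their Elliott invariants are.
\end{itemize}

\begin{theorem}
\label{t:af}
If \(B\) is separable, simple and infinite dimensional, then the following statements are equivalent:
\begin{enumerate}
    \item \(B\) is AF,
    \item \(B\) has locally finite nuclear dimension and satisfies the UCT,
    \item \(B\) is nuclear and \(\mathcal{Z}\)-stable, and satisfies the UCT.
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(B_0\) be as in Theorem~\ref{t:invariants}. The closed ideals of a C*-algebra of real rank zero correspond to the order ideals of its monoid \(\V\), so \(B_0\) is simple. It is also infinite dimensional. Otherwise \(\V(B) \cong \Nats\), so \(B\) would have a minimal projection \(e\). Then \(eBe = \Comps e\) by real rank zero, and \(B\), being simple and unital, would be a matrix algebra.

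Clearly (i) implies (ii). Suppose that (ii) holds. Then \(B\) is nuclear. It is pure because \(B_0\) is, and so it is \(\mathcal{Z}\)-stable by Winter's theorem. Hence (iii) holds. Finally, if (iii) holds, then \(B \cong B_0\) by the classification theorem.
\end{proof}

For example, approximately subhomogeneous algebras satisfy (ii)~\cite{ng-winter}, with no restriction on dimension growth. Hence a separable, simple, unital, approximately subhomogeneous C*-algebra has a dense algebraic \(*\)-subalgebra if and only if it is AF.

\end{document}
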